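\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cyl}{\mathcal{IC}}
\newcommand{\Torelli}{\mathcal{I}}
\newcommand{\jacobi}{\mathcal{A}}
\newcommand{\loops}{\mathcal{L}}
\newcommand{\trees}{\mathcal{T}}
\newcommand{\spheres}{\mathcal{S}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Yg}{\mathsf{Y}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
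\newcommand{\interior}{\operatorname{int}}

\title[The $Y_3$-equivalence by an index count]
{The $Y_3$-equivalence for homology cylinders\\ by an index count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a compact oriented surface with connected boundary.
Massuyeau and Meilhan proved that homology cylinders over $\Sigma$ are
classified up to $Y_3$-equivalence by the action on the third nilpotent
quotient of $\pi_1(\Sigma)$, the quadratic part of the Alexander polynomial
and the Casson invariant, and also by the LMO homomorphism up to degree two.
We give a short proof of their theorem, in every genus.
Clasper surgery bounds from above the index of the $Y_2$-trivial cylinders
in the kernel of the first Johnson homomorphism.
Dehn twists, splices with the trefoil and the Poincar\'e sphere
show that the three invariants account for the whole of this index,
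and the classification follows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a compact connected oriented surface $\Sigma$ of genus $g\geq 0$
whose boundary is a circle, and a point $\star\in\partial\Sigma$. We set
$$
\pi:=\pi_1(\Sigma,\star),\qquad H:=H_1(\Sigma;\Z),\qquad U:=\Sigma\times[-1,1].
$$
A \emph{homology cylinder} over $\Sigma$ is a compact oriented $3$-manifold $M$
with an orientation-preserving homeomorphism $m:\partial U\to\partial M$,
such that the two maps $m_\pm:=m(\cdot,\pm1)$ induce one and the same
isomorphism $H_*(\Sigma;\Z)\to H_*(M;\Z)$.
Taken up to homeomorphisms compatible with $m$, homology cylinders form a monoid
$\cyl$ under stacking, with unit $U$.
For $g=0$ this is the monoid of homology $3$-spheres.

Goussarov \cite{Goussarov} and Habiro \cite{Habiro} introduced on $\cyl$ a sequence
of finer and finer surgery relations, the \emph{$Y_k$-equivalences},
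together with a theory of finite-type invariants.
All homology cylinders are $Y_1$-equivalent.
The $Y_2$-equivalence is classified by the first Johnson homomorphism $\tau_1$
and the Birman--Craggs homomorphism \cite{Habiro,MM03}.
The next case was settled by Massuyeau and Meilhan \cite{MM13}. It involves the action
$\rho_3(M)$ on the third nilpotent quotient of $\pi$, the quadratic part
$\alpha(M)\in S^2H$ of the Alexander polynomial of $M$ relative to its bottom surface,
and the Casson invariant $\lambda_j(M)$ of the homology sphere obtained by inserting $M$
along a fixed Heegaard embedding $j:\Sigma\to S^3$.
The definitions are recalled in \S\ref{sec:invariants}.

\begin{theoremA}[Massuyeau--Meilhan]
For any $M,M'\in\cyl$, these four conditions are equivalent:
\begin{enumerate}
\item[(a)] $M$ is $Y_3$-equivalent to $M'$;
\item[(b)] every Goussarov--Habiro finite-type invariant of degree at most $2$,
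with values in any abelian group, takes the same value on $M$ and $M'$;
\item[(c)] $\rho_3(M)=\rho_3(M')$, $\alpha(M)=\alpha(M')$ and $\lambda_j(M)=\lambda_j(M')$;
\item[(d)] the values of the LMO homomorphism on $M$ and $M'$ coincide in degrees $\leq 2$.
\end{enumerate}
\end{theoremA}

\noindent
The case $g=0$ is due to Habiro \cite{Habiro}.
The theorem is surveyed in \cite{Massuyeau_survey}, and it is used in recent work on the
Torelli group and on the $Y_4$-equivalence \cite{FMS24,FMS26}.
As far as we know, the only proof in the literature is the original one.

The difficulty lies in the $2$-torsion of the group $\cyl/Y_2$, which has to be detected
by invariants with values in torsion-free groups.
In \cite{MM13} this is done by recovering the Birman--Craggs homomorphism from
$(\rho_3,\alpha,\lambda_j)$. That step needs a calculus of claspers with special leaves,
and surgery formulas for the Reidemeister--Turaev torsion normalized by an Euler structure.
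The three invariants are then located inside the LMO homomorphism,
with the help of the representation theory of the symplectic group.

The purpose of this paper is to replace all these steps by a count.
Inside the group $\cyl/Y_3$, let $G$ be the kernel of $\tau_1$
and let $A\subset G$ consist of the $Y_2$-trivial classes. Put $n:=2g$.
The standard generators of $\cyl/Y_2$ give
$$
[G:A]\ \leq\ 2^{\binom n2}\cdot 2^{n}\cdot 2 .
$$
We apply in turn the second Johnson homomorphism $\tau_2$, then $\alpha$, then $\lambda_j$,
each on the kernel of the previous ones.
At each stage the invariant satisfies a parity condition on $A$,
and some familiar elements of $G$ violate it:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c}
invariant & elements of $G$ & share of the index\\ \hline
$\tau_2$ & twists along bounding curves of genus one & $2^{\binom n2}$\\
$\alpha$ & splices with the trefoil & $2^{n}$\\
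$\lambda_j$ & the Poincar\'e sphere & $2$
\end{tabular}
\end{center}
The index is thus used up, and no element outside $A$ can escape the invariants.
We never have to express these elements by claspers, nor to compute their squares.
We do not even compute $\alpha$ and $\lambda_j$ on looped claspers:
the Rochlin invariant shows that the values are even,
and the finiteness of the index shows that they are not zero.
This proves (c)$\Rightarrow$(a) without the LMO homomorphism.
It also proves that $\cyl/Y_3$ is torsion-free,
so that (d)$\Rightarrow$(a) reduces to a known statement with rational coefficients.

The results that we quote are stated below as Facts. All of them predate \cite{MM13}
and are used there as well; no result of \cite{MM13} is used here.
Several ideas have precedents.
That the $2$-torsion of degree one is visible in the invariants of degree two
is the insight of \cite[\S3.4 and \S5.2]{MM13}; for $\tau_2$ it goes back to
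Yokomizo \cite{Yokomizo}, and Nozaki, Sato and Suzuki \cite{NSS} extended it to all degrees
by reducing the LMO functor modulo $\Z$.
The factor $2^{\binom n2}$ comes from Levine's study of tree diagrams \cite{Levine}.
Homology cylinders are spliced with knots by Cha, Friedl and Kim \cite[\S4.3]{CFK}
and by Kitayama \cite[\S4]{Kitayama}, and the Fox calculus of Lemma~\ref{lem:invariance}
is in the spirit of \cite{Massuyeau_torsion}.
Our contribution is the count, and the treatment of looped claspers by parity.

The paper is organized as follows.
Section~\ref{sec:preliminaries} recalls the equivalence relations,
and Section~\ref{sec:invariants} introduces the three invariants.
Section~\ref{sec:diagrams} establishes the upper bound and the parity conditions.
Theorem~A is proved in Section~\ref{sec:Y3}.

We use the following conventions.
The lower central series of a group $B$ is written $B=\Gamma_1B\supset\Gamma_2B\supset\cdots$,
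the intersection form on $H$ is $\omega$, and $I$ is the augmentation ideal of $\Z[H]$.
We view $\Sigma$ as a disk with $n=2g$ bands whose feet appear in the cyclic order
$1,\dots,n,1,\dots,n$. The cores of the bands give a basis $e_1,\dots,e_n$ of $H$.
The advantage of this basis is that, for \emph{every} $i<j$, the disk and the bands $i,j$
form a subsurface $\Sigma_{ij}$ of genus one with connected boundary.

\section{Preliminaries on the $Y_k$-equivalence}\label{sec:preliminaries}

Let $S$ be a compact connected oriented surface with connected boundary,
embedded in the interior of a $3$-manifold $M$, and let $s$ belong to its Torelli group
$\Torelli(S)$. Replacing a neighborhood $S\times[-1,1]$ by the mapping cylinder of $s$
produces a manifold $M_s$. One says that $M_s$ is \emph{$Y_k$-equivalent} to $M$
when $s\in\Gamma_k\Torelli(S)$. The homology cylinders that are $Y_k$-equivalent to $U$
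form a submonoid $Y_k\cyl$.

\begin{fact}[Goussarov \cite{Goussarov}, Habiro \cite{Habiro}; see also \cite{MM03,Massuyeau_DSP}]
\label{fact:group}
The $Y_k$-equivalence is the equivalence relation generated by surgeries along connected
graph claspers with $k$ nodes. We have $\cyl=Y_1\cyl$, each monoid $\cyl/Y_k$ is a group,
and each $Y_k\cyl/Y_{k+1}$ is an abelian group.
\end{fact}

A map $f$ from $\cyl$ to an abelian group is a \emph{finite-type invariant of degree at most $d$}
if, whenever $d+1$ surgeries as above are given along disjoint surfaces in some $M\in\cyl$,
the alternating sum of $f$ over the $2^{d+1}$ ways of performing some of them is zero.

\section{Three classical invariants of homology cylinders}\label{sec:invariants}

In this section we define the invariants, check that they are preserved by the
$Y_3$-equivalence, and evaluate them on the examples of the introduction.

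\subsection{The Johnson homomorphisms}

By Stallings' theorem \cite{Stallings}, the maps $m_\pm$ induce isomorphisms on all
nilpotent quotients of fundamental groups. Hence there are monoid homomorphisms
$$
\rho_k:\cyl\longrightarrow\Aut(\pi/\Gamma_{k+1}\pi),\qquad M\longmapsto (m_{-,*})^{-1}\circ m_{+,*}.
$$
Let $\Lie_k=\Gamma_k\pi/\Gamma_{k+1}\pi$ be the degree $k$ part of the free Lie ring on $H$.
If $\rho_k(M)=1$, the map $x\mapsto\rho_{k+1}(M)(x)\,x^{-1}$ defines
$$
\tau_k(M)\in\Hom(H,\Lie_{k+1})\simeq H\otimes\Lie_{k+1},
$$
where $h\in H$ is identified with $\omega(h,\cdot)$.
The map $\tau_k$ is additive on $\Ker\rho_k$, and its kernel is $\Ker\rho_{k+1}$.
The values of $\tau_1$ lie in $\Lambda^3H\subset H\otimes\Lie_2$.

For $i<j$, let $T_{ij}\in\cyl$ be the mapping cylinder of the Dehn twist along $\partial\Sigma_{ij}$.
The twist conjugates $\pi_1(\Sigma_{ij})$ by the commutator of its two generators
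and fixes the complementary subsurface. So $\rho_2(T_{ij})=1$, and $\tau_2(T_{ij})$
is $\pm[[e_i,e_j],\cdot\,]$ on $\langle e_i,e_j\rangle$ and zero on the orthogonal complement.
In other words (see \cite[Proposition 1.1]{Morita1}),
\begin{equation}\label{eq:twist}
\tau_2(T_{ij})=\pm t_{ij},\quad\text{where }\
t_{ij}:=e_i\otimes[e_j,[e_i,e_j]]+e_j\otimes[[e_i,e_j],e_i].
\end{equation}

\subsection{The Alexander polynomial}

Let $M\in\cyl$ and $\partial_-M:=m_-(\Sigma)$. A handle decomposition without $0$-handles
and $3$-handles shows that $M$ is homotopy equivalent, relative to $\partial_-M$, to a complex
obtained from $\Sigma$ by attaching $1$-cells $y_1,\dots,y_p$ and some $2$-cells.
We call such a complex a \emph{model} of $M$.
Since $\chi(M,\partial_-M)=0$, there are exactly $p$ two-cells; they are attached along words
$r_1,\dots,r_p$ in the free group $\FF:=\pi*\langle y_1,\dots,y_p\rangle$.
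The matrix of Fox derivatives $(\partial r_i/\partial y_k)$, pushed to $\Z[H]$ by
$\FF\to H_1(M)\simeq H$, is a presentation matrix of $H_1(M,\partial_-M;\Z[H])$.
Its determinant is the order of this module, that is, the \emph{relative Alexander polynomial}.
It is an invariant of $M$ up to a factor in $\pm H$.

The determinant has augmentation $\pm1$ because $H_*(M,\partial_-M;\Z)=0$, and
$h\mapsto h-1$ is an isomorphism $H\to I/I^2$.
So exactly one of its multiples by $\pm H$ lies in $1+I^2$. We call it $\Delta_M$ and set
$$
\alpha(M):=\{\Delta_M-1\}\in I^2/I^3\simeq S^2H,
$$
where $hh'\in S^2H$ corresponds to $\{(h-1)(h'-1)\}$.
Stacking two handle decompositions gives a block triangular matrix.
Therefore $\Delta_{M\circ M'}=\Delta_M\Delta_{M'}$, and $\alpha$ is additive.

\begin{remark}
This is the invariant $\alpha$ of \cite[\S3.2]{MM13}.
There, an Euler structure selects a representative $\tau$ of the Alexander polynomial,
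and $\alpha(M)$ is defined as the class of $\tau-h$ for an element $h\in H$ such that
$\tau-h\in I^2$. But then $\tau=h\Delta_M$, and
$\tau-h=h(\Delta_M-1)\equiv\Delta_M-1$ modulo $I^3$.
\end{remark}

\begin{lemma}\label{lem:invariance}
Let $M\in\cyl$, let $S\subset\interior M$ be a surface as in \S\ref{sec:preliminaries},
and let $s\in\Torelli(S)$ act trivially on $\pi_1(S)/\Gamma_4\pi_1(S)$.
Then $\rho_3(M_s)=\rho_3(M)$ and $\alpha(M_s)=\alpha(M)$.
\end{lemma}

\noindent
Every $s\in\Gamma_3\Torelli(S)$ satisfies this hypothesis.
Hence $\rho_3$ and $\alpha$ are homomorphisms on the group $\cyl/Y_3$.

\begin{proof}
Join $S\times[-1,1]$ to the vertical boundary $m(\partial\Sigma\times[-1,1])$ by a solid tube
which avoids the base points. Let $W$ be the union of $S\times[-1,1]$ and the tube,
let $E$ be the closure of $M\setminus W$, and let $F:=E\cap W$.
The group $\pi_1(F)$ is free on two copies $u_i^+,u_i^-$ of a basis $(u_i)$ of $\pi_1(S)$.
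Up to homotopy relative to $F$, the handlebody $W$ is obtained from $F$ by attaching $2$-cells
along the words $u_i^+(u_i^-)^{-1}$. For the piece that replaces $W$ in $M_s$, the words are
$s(u_i)^+(u_i^-)^{-1}$, and they are congruent to the previous ones modulo $\Gamma_4\pi_1(F)$.

Now $E$ is connected, and it has a handle decomposition relative to $\partial_-M$
with $1$-handles and $2$-handles only.
Adding the above $2$-cells, we obtain models of $M$ and $M_s$ with the same free group $\FF$,
whose relators satisfy $r_i'=r_ic_i$ with $c_i\in\Gamma_4\FF$.
So $\pi_1(M)$ and $\pi_1(M_s)$ have the same quotient by $\Gamma_4$.
Both maps $m_\pm$ factor through $E$, whence $\rho_3(M_s)=\rho_3(M)$.

In particular the two maps $\FF\to H$ agree.
The Fox derivatives of an element of $\Gamma_4\FF$ are sent into $I^3$,
so the two determinants are congruent modulo $I^3$.
The same element of $\pm H$ normalizes both, and $\alpha(M_s)=\alpha(M)$.
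\end{proof}

Let $K$ be a knot in a homology $3$-sphere $Q$, with exterior $X$.
We normalize its Alexander polynomial by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$, so that
$$
\Delta_K(t)\equiv 1+a_2(K)\,(t-1)^2 \mod (t-1)^3,\qquad a_2(K):=\tfrac12\Delta_K''(1)\in\Z.
$$
For the trefoil, $\Delta_K(t)=t-1+t^{-1}$ and $a_2(K)=1$.
Let $\gamma\subset\interior\Sigma$ be an oriented non-separating simple closed curve,
and let $N\subset U$ be the product of an annular neighborhood of $\gamma$ with $[-\frac12,\frac12]$.
The \emph{splice} $U(\gamma,K)$ is obtained from $U$ by replacing the solid torus $N$ with $X$.
The longitude of $K$ is glued to the meridian of $N$,
and the meridian of $K$ to a horizontal copy of $\gamma$.

\begin{lemma}\label{lem:splice}
The splice $M:=U(\gamma,K)$ is a homology cylinder.
If $x\in H$ is the class of $\gamma$, then $\rho_3(M)=1$ and $\alpha(M)=a_2(K)\,x^2$.
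\end{lemma}

\begin{proof}
Since $N$ is a $K(\Z,1)$, the gluing map $\partial X\to\partial N$ extends to a homology
equivalence $X\to N$. Together with the identity of $E:=U\setminus\interior N$, it gives
a homology equivalence $f:M\to U$ such that $f\circ m$ is the identity of $\partial U$.
Thus $M\in\cyl$. On each nilpotent quotient $f_*$ is inverse to both $m_{\pm,*}$,
so that $\rho_3(M)=1$.

We now take coefficients in $\Z[H]$. Both $\pi_1(\partial X)$ and $\pi_1(X)$ map onto the
infinite cyclic subgroup $\langle x\rangle$ of $H$, so $H_0(\partial X)\to H_0(X)$ is bijective.
The module $H_1(\partial X)$ is generated by a lift of the longitude of $K$,
which bounds a lift of a Seifert surface, so $H_1(\partial X)\to H_1(X)$ is zero.
The Mayer--Vietoris sequence therefore gives
$$
H_1(M,\partial_-M)\simeq\Coker\big(H_1(\partial N)\to H_1(E,\partial_-M)\big)\oplus H_1(X).
$$
The first summand does not depend on $K$, and it vanishes because the left side does when $X=N$.
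The second is the Alexander module of $K$, with scalars extended along $t\mapsto x$.
Hence $\Delta_M=\Delta_K(x)$.
\end{proof}

If $K$ is an unknot in $Q$, the splice is the connected sum $U\sharp Q$. Thus
\begin{equation}\label{eq:sphere}
\rho_3(U\sharp Q)=1\quad\text{and}\quad\alpha(U\sharp Q)=0
\end{equation}
for every homology sphere $Q$. (For $g=0$ there is nothing to check.)

\subsection{The Casson invariant}

We need the following properties of the Casson invariant $\lambda$ of homology $3$-spheres.

\begin{fact}\label{fact:Casson}
\
\begin{enumerate}
\item[(i)] (Casson, see \cite{AM}.) The invariant $\lambda$ is additive under connected sum,
and $(+1)$-surgery along a knot $K$ increases it by $a_2(K)$.
In particular $\lambda(S^3)=0$, and $\lambda(P)=1$ for a suitably oriented Poincar\'e sphere $P$.
\item[(ii)] (\cite{BC,Morita2,Lescop,Habiro}.) The $Y_3$-equivalence preserves $\lambda$.
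The $Y_2$-equivalence preserves the parity of $\lambda$, which is the Rochlin invariant.
\end{enumerate}
\end{fact}

Fix an embedding $j:\Sigma\to S^3$. In \cite{MM13} its image is a punctured Heegaard surface,
but any embedding will do. For $M\in\cyl$, replace a neighborhood $j(\Sigma)\times[-1,1]$ by $M$,
and let $\lambda_j(M)$ be the Casson invariant of the resulting homology sphere.
By Fact~\ref{fact:Casson}, the map $\lambda_j$ is defined on $\cyl/Y_3$,
it is even on $Y_2\cyl$, and
\begin{equation}\label{eq:sum}
\lambda_j(U)=0,\qquad \lambda_j(M\sharp Q)=\lambda_j(M)+\lambda(Q)
\end{equation}
for every homology sphere $Q$.

\section{The surgery maps in degrees one and two}\label{sec:diagrams}

From now on we work with the two groups
$$
A:=Y_2\cyl/Y_3\ \subset\ G:=\Ker\big(\tau_1:\cyl/Y_3\to\Lambda^3H\big).
$$
Clasper calculus enters only through the existence and the surjectivity of two surgery maps.

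\subsection{The surgery map in degree one}

Let $\widetilde H$ be the first homology group of the frame bundle of $U$.
It is an extension of $H$ by a group $\{0,z_0\}$ of order two.
We denote by $z\mapsto\bar z$ the projection $\widetilde H\to H$.

\begin{fact}[{\cite[\S2.3 and \S3]{MM03}}]\label{fact:one}
The abelian group $\cyl/Y_2$ is generated by elements $\Yg[z_1,z_2,z_3]$, with
$z_1,z_2,z_3\in\widetilde H$, which are trilinear and antisymmetric in their arguments
and satisfy $\Yg[z,z,z']=\Yg[z_0,z,z']$.
The homomorphism $\tau_1$ is defined on $\cyl/Y_2$ and sends $\Yg[z_1,z_2,z_3]$
to $\pm\,\bar z_1\wedge\bar z_2\wedge\bar z_3$.
\end{fact}

\begin{lemma}\label{lem:bound}
We have $[G:A]\leq 2^{\binom n2+n+1}$.
\end{lemma}

\begin{proof}
The quotient $G/A$ is the kernel of $\tau_1$ on $\cyl/Y_2$.
Lift each $e_i$ to some $z_i\in\widetilde H$. A repeated argument $z_i$ can be traded for $z_0$,
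so $\cyl/Y_2$ is generated by the $\Yg[z_i,z_j,z_k]$ with $1\leq i<j<k\leq n$, together with
$$
\Yg[z_0,z_i,z_j]\ \ (1\leq i<j\leq n),\qquad \Yg[z_0,z_0,z_i]\ \ (1\leq i\leq n),\qquad \Yg[z_0,z_0,z_0].
$$
The first family is sent by $\tau_1$ to a basis of $\Lambda^3H$.
The $\binom n2+n+1$ displayed elements are killed by $\tau_1$, so they generate its kernel.
Each has order at most two, since $2z_0=0$.
\end{proof}

\subsection{The surgery map in degree two}

Consider connected unitrivalent graphs with two trivalent vertices, both cyclically oriented,
whose univalent vertices (or \emph{legs}) are totally ordered and colored by $H$.
Let $\jacobi$ be the abelian group that they generate, modulo the AS, IHX and multilinearity
relations and the following two relations.
A graph with a looped edge is zero. Exchanging in the order two consecutive legs, colored by $x$ and $y$,
changes a graph by $\pm\omega(x,y)$ times the graph obtained by gluing these legs together.

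Three shapes remain: the tree with four legs, the circle $\Phi(x,y)$ with two legs
colored by $x$ and $y$ in this order, and the theta graph $\Theta$.
Let $\loops\subset\jacobi$ be the subgroup generated by the last two shapes.
The graph $\Phi$ has a symmetry which exchanges its legs, so that
\begin{equation}\label{eq:symmetry}
\Phi(x,y)-\Phi(y,x)\in\Z\,\Theta.
\end{equation}
Hence $\loops$ is generated by $\Theta$ and the $\Phi(e_i,e_j)$ with $i\leq j$.

In $\trees:=\jacobi/\loops$ the order of the legs is irrelevant.
Let $\Hg(a,b,c,d)\in\trees$ be the tree with legs $a,b$ at one trivalent vertex and $c,d$ at the other.
It is multilinear and satisfies
\begin{gather*}
\Hg(a,b,c,d)=-\Hg(b,a,c,d)=\Hg(c,d,a,b),\\
\Hg(a,b,c,d)+\Hg(a,c,d,b)+\Hg(a,d,b,c)=0.
\end{gather*}
The usual homomorphism $\eta:\trees\to H\otimes\Lie_3$ sends $\Hg(a,b,c,d)$ to
$$
a\otimes[b,[c,d]]+b\otimes[[c,d],a]+c\otimes[d,[a,b]]+d\otimes[[a,b],c].
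$$

\begin{fact}\label{fact:two}
\
\begin{enumerate}
\item[(i)] (Habiro \cite[\S8.5]{Habiro}; see also \cite{GGP,CHM,HM}.)
There is a surjective homomorphism $\psi:\jacobi\to A$.
It sends a graph to the result of surgery on $U$ along any clasper of that shape
whose leaves represent the colors and lie in disjoint horizontal layers, stacked in the given order.
\item[(ii)] (Garoufalidis--Levine \cite{GL}, Levine \cite{Levine}.)
Up to sign, $\tau_2\circ\psi$ is the projection $\jacobi\to\trees$ followed by $\eta$.
\end{enumerate}
\end{fact}

\subsection{The parity of trees}

The next lemma is contained in Levine's work \cite{Levine}; it is quickly checked in a basis.

\begin{lemma}\label{lem:trees}
The map $\eta$ is injective. An integral combination $\sum_{i<j}a_{ij}t_{ij}$ belongs to
$\eta(\trees)$ only if all the $a_{ij}$ are even.
\end{lemma}

\begin{proof}
Setting $d=c$ in the three-term relation gives $\Hg(a,b,c,c)=0$. So $\trees$ is generated by
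\begin{enumerate}
\item $\Hg(e_i,e_j,e_i,e_j)$ for $i<j$;
\item $\Hg(e_i,e_j,e_i,e_k)$ for $j<k$ and $i\notin\{j,k\}$;
\item $\Hg(e_i,e_j,e_k,e_l)$ and $\Hg(e_i,e_k,e_j,e_l)$ for $i<j<k<l$.
\end{enumerate}
The free abelian group $H\otimes\Lie_3$ is graded by the multidegree in $e_1,\dots,e_n$.
The images of these generators are homogeneous, and their multidegrees are distinct except
for the pairs in~(3). The image of (1) is $2t_{ij}\neq0$.
In the image of (2), the coefficient of $e_k\otimes(\cdot)$ is $[[e_i,e_j],e_i]\neq0$.
In the images of a pair (3), the coefficients of $e_l\otimes(\cdot)$ are
$[[e_i,e_j],e_k]$ and $[[e_i,e_k],e_j]$, which are independent.
So the images of all the generators are linearly independent, and both assertions follow.
\end{proof}

\subsection{The parity of looped graphs}

A clasper of shape $\Theta$ has no leaves and may be placed in a ball.
So $\psi(\Theta)$ is the class of some $U\sharp Q$, and $\alpha\psi(\Theta)=0$ by \eqref{eq:sphere}.
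For the shape $\Phi$, the point is that the surgery is a splice.

\begin{lemma}\label{lem:loops}
There is an even integer $\kappa$ such that $\alpha\psi(\Phi(e_i,e_j))=\kappa\,e_ie_j$ for all $i,j$.
\end{lemma}

\begin{proof}
In the solid torus $N_0:=(\text{annulus})\times[-\frac12,\frac12]$, fix a clasper $C$ of shape $\Phi$
whose two leaves are horizontal copies of the oriented core, at different heights.
Embed $N_0$ in $S^3$ as the exterior of an unknot $O$, in such a way that a horizontal copy
of the core is a meridian of $O$.
Let $Q$ be the homology sphere obtained from $S^3$ by surgery along $C$, and let $K\subset Q$
be the image of $O$. The exterior of $K$ is the result of surgery on $N_0$ along $C$.
Since clasper surgery preserves homology, the longitude of $K$ is still the meridian of $N_0$.

Put $\kappa:=a_2(K)$, and let $Q'$ be the result of $(+1)$-surgery on $Q$ along $K$.
As $(+1)$-surgery along $O$ gives back $S^3$, both $Q$ and $Q'$ are obtained from $S^3$
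by surgery along a clasper with two nodes. By Fact~\ref{fact:Casson},
$$
\kappa=\lambda(Q')-\lambda(Q)\equiv0\mod2.
$$

A primitive class $x\in H$ is represented by a non-separating simple closed curve $\gamma$.
Identify $N_0$ with the solid torus $N$ around $\gamma$. Then $C$ realizes $\Phi(x,x)$,
so $\psi(\Phi(x,x))$ is the class of $U(\gamma,K)$. By Lemma~\ref{lem:splice},
$$
\alpha\psi(\Phi(x,x))=\kappa\,x^2 .
$$
The map $(x,y)\mapsto\alpha\psi(\Phi(x,y))$ is bilinear, and it is symmetric by \eqref{eq:symmetry}.
Since $S^2H$ is torsion-free, we conclude by taking $x=e_i$, $e_j$ and, for $i\neq j$, $e_i+e_j$.
\end{proof}

\section{Characterization of the $Y_3$-equivalence}\label{sec:Y3}

\subsection{The index count}

We filter $G$ and $A$ by setting
$$
G_1:=\Ker(\tau_2|_G),\qquad G_2:=\Ker(\alpha|_{G_1}),\qquad A_i:=A\cap G_i .
$$
Thus $G_2$ is the kernel of $(\rho_3,\alpha)$ on $\cyl/Y_3$.

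\begin{proposition}\label{prop:kernel}
Every element of $G_2$ is the class of $U\sharp Q$ for some homology sphere $Q$,
and $\lambda_j:G_2\to\Z$ is a group isomorphism.
\end{proposition}

\begin{proof}
For a subgroup $B'$ of a group $B$ and a homomorphism $\varphi$ defined on $B$, we have
$[B:B']=[\varphi(B):\varphi(B')]\cdot[\Ker\varphi:B'\cap\Ker\varphi]$.
Applying this twice and using Lemma~\ref{lem:bound}, we get
\begin{equation}\label{eq:count}
[\tau_2(G):\tau_2(A)]\cdot[\alpha(G_1):\alpha(A_1)]\cdot[G_2:A_2]
\ \leq\ 2^{\binom n2}\cdot2^n\cdot2 .
\end{equation}
We examine the three factors in turn.

\smallskip\noindent\emph{The first factor.}
By Fact~\ref{fact:two} we have $\tau_2(A)=\eta(\trees)$, and $\tau_2(G)$ contains every $t_{ij}$
by \eqref{eq:twist}. According to Lemma~\ref{lem:trees}, the sums of distinct $t_{ij}$'s are
pairwise incongruent modulo $\eta(\trees)$. So the first factor is at least $2^{\binom n2}$.
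Moreover $A_1=\psi(\loops)$, because $\eta$ is injective.

\smallskip\noindent\emph{The second factor.}
Lemma~\ref{lem:loops} now gives $\alpha(A_1)=\kappa\,S^2H\subset2\,S^2H$.
By Lemma~\ref{lem:splice}, splices with the trefoil show that $\alpha(G_1)$ contains
$e_1^2,\dots,e_n^2$, which are independent modulo $2$. So the second factor is at least $2^n$.
It is also finite, and this forces $\kappa\neq0$ if $g\geq1$.
The elements $\kappa\,e_ie_j$ with $i\leq j$ are therefore linearly independent.
Hence, in any genus, $A_2$ is the cyclic group generated by $\psi(\Theta)$.

\smallskip\noindent\emph{The third factor.}
It follows from \eqref{eq:count} that $[G_2:A_2]\leq2$.
Let $\spheres$ be the set of classes of the form $U\sharp Q$.
It is a group, being a homomorphic image of the group of homology spheres modulo $Y_3$
(Fact~\ref{fact:group} for $g=0$). By \eqref{eq:sphere} and the previous step we have
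$A_2\subset\spheres\subset G_2$, and $\lambda_j$ is a homomorphism on $\spheres$ by \eqref{eq:sum}.
Now $\lambda_j$ is even on $A_2$, whereas $\lambda_j(U\sharp P)=1$.
So $\spheres\neq A_2$. We conclude that $\spheres=G_2$, that $\lambda_j:G_2\to\Z$ is onto,
and that $A_2$ is the preimage of $2\Z$.

\smallskip
In particular, the kernel of $\lambda_j|_{G_2}$ lies in the cyclic group $A_2$.
This cyclic group is mapped onto $2\Z$, hence injectively. So the kernel is trivial.
\end{proof}

\begin{corollary}\label{cor:torsion}
The group $\cyl/Y_3$ is torsion-free.
\end{corollary}

\begin{proof}
The targets of $\tau_1$, $\tau_2$ and $\alpha$ are torsion-free.
So an element of finite order lies in $G$, then in $G_1$, then in $G_2\simeq\Z$.
\end{proof}

\subsection{Proof of Theorem A}

The LMO homomorphism is needed only for condition (d), and only through the following properties.

\begin{fact}[Cheptea--Habiro--Massuyeau \cite{CHM}, Habiro--Massuyeau \cite{HM}]\label{fact:LMO}
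The LMO homomorphism $Z=1+Z_1+Z_2+\cdots$ is a monoid homomorphism from $\cyl$ to a completed
graded $\Q$-algebra. Its degree $k$ part $Z_k$ is a finite-type invariant of degree at most $k$,
and it induces an injective linear map on $(Y_k\cyl/Y_{k+1})\otimes\Q$.
\end{fact}

Given $M,M'\in\cyl$, let $D\in\cyl/Y_3$ be defined by $M=M'\circ D$ in that group.
Condition (a) says that $D=1$.

\smallskip\noindent
(a)$\Rightarrow$(c). This is Lemma~\ref{lem:invariance} together with Fact~\ref{fact:Casson}(ii).

\smallskip\noindent
(c)$\Rightarrow$(a). As $\rho_3$ and $\alpha$ are homomorphisms, $D$ belongs to $G_2$.
By Proposition~\ref{prop:kernel}, it is the class of some $U\sharp Q$,
so that $M$ is $Y_3$-equivalent to $M'\sharp Q$. Then \eqref{eq:sum} gives
$$
\lambda_j(D)=\lambda(Q)=\lambda_j(M)-\lambda_j(M')=0,
$$
and $D=1$ by the same proposition.

\smallskip\noindent
(a)$\Rightarrow$(b). The argument is the standard one \cite{Goussarov,Habiro}.
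Write $M'=M_s$ with $s\in\Gamma_3\Torelli(S)$, and let $f$ have degree at most $2$.
Extend $u\mapsto f(M_u)$ linearly to $\Z[\Torelli(S)]$.
Using three parallel copies of $S$, we see that this map kills every product
$(s_1-1)(s_2-1)(s_3-1)$. So it kills the cube of the augmentation ideal, which contains $s-1$.

\smallskip\noindent
(b)$\Rightarrow$(d). The invariants $Z_1$ and $Z_2$ have degree at most $2$.

\smallskip\noindent
(d)$\Rightarrow$(a). By the last two implications, the truncation of $Z$ to degrees $\leq2$
is a homomorphism on $\cyl/Y_3$. So $Z_1(D)=0$ and $Z_2(D)=0$.
By Fact~\ref{fact:LMO} with $k=1$, some power $D^q$ with $q\geq1$ lies in $A$.
We have $Z_2(D^q)=0$, so $D^q$ has finite order by Fact~\ref{fact:LMO} with $k=2$.
Corollary~\ref{cor:torsion} gives $D=1$. \qed

\begin{remark}
Some other results of \cite{MM13} come with the proof.
The three steps of Proposition~\ref{prop:kernel} show that $\psi:\jacobi\to Y_2\cyl/Y_3$
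is injective, hence an isomorphism.
They also show that \eqref{eq:count} is an equality factor by factor, so that
$\lambda_j\psi(\Theta)=\pm2$ and, for $g\geq1$, $\kappa=\pm2$.
Finally, the surgeries of Lemma~\ref{lem:invariance} define the \emph{$J_3$-equivalence},
and every homology sphere is $J_3$-equivalent to $S^3$ by a theorem of Pitsch \cite{Pitsch}.
So Lemma~\ref{lem:invariance} and Proposition~\ref{prop:kernel} imply that
$(\rho_3,\alpha)$ classifies the $J_3$-equivalence, which is \cite[Theorem C]{MM13}.
\end{remark}

\end{document}
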